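\documentclass[a4paper, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremz}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}

\title{Compact contact groupoids and contact realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed manifold, with the zero Jacobi bracket on any line
bundle, has a closed contact realization. This solves, for all closed manifolds,
the Jacobi version of a problem whose Poisson version is open already for
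spheres. The realizations come from compact contact groupoids, which we construct
over $N\times\T^{n+1}$ for every closed stably parallelizable $n$-manifold $N$.
\end{abstract}

\maketitle

\section{Introduction}

Crainic and Salazar \cite{CS} showed that the contact groupoid of an integrable
Jacobi manifold is obtained by integrating the classical Spencer operator. The
next question is what it means for the base that such a global object is
\emph{compact}. We study it for the zero bracket, where there are no local
invariants and the answer can depend only on the manifold and the line bundle.
We first explain the problem and its history, and then the results.\\

\noindent\textbf{Compact symplectic realizations:} A symplectic realization of a
Poisson manifold $M$ is a surjective Poisson submersion from a symplectic manifold
onto $M$. Complete realizations characterize integrability \cite{CF}. Compact ones
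are much less understood. For the zero bracket, a compact realization is a closed
symplectic manifold which fibers over $M$ with coisotropic fibers. If the fibers
are connected and have the smallest possible dimension, they are Lagrangian tori
and $M$ inherits an integral affine structure \cite{Duistermaat}. This excludes
all closed simply connected manifolds of positive dimension. If larger fibers are
allowed the argument breaks down, and it is an open problem, raised by Crainic,
Fernandes and M\u{a}rcu\c{t} \cite{CFM}, whether the zero Poisson structure on
$S^n$, $n\geq 2$, has a compact realization.\\

\noindent\textbf{Compact contact realizations:} For Jacobi manifolds, the role of
symplectic realizations is played by contact realizations. Those of minimal
dimension were classified by Salazar and Sepe \cite{SS} with the help of the
Spencer operator, extending work on integrable contact systems
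\cite{BM,Jovanovic,Lerman}. For the zero bracket, such a realization induces an
integral projective structure on $M$, so a closed simply connected $M$ must be a
sphere. Again the general case lies beyond the reach of action-angle coordinates.
Our main result says that in the general case there is no obstruction at all.

\medskip
\noindent\textbf{Theorem \ref{theorem-2}.} \emph{For every closed manifold $M$ and
every line bundle $L$ over $M$, the zero Jacobi structure on $L$ has a closed
contact realization.}
\medskip

When $L$ is trivial this means the following. There is a closed manifold $X$ with a
contact form, and a fibration $X\to M$, such that all the functions pulled back
from $M$ are commuting first integrals of the Reeb flow.\\

\noindent\textbf{Compact contact groupoids:} In Poisson geometry, a compact
symplectic groupoid imposes severe restrictions on its base \cite{PMCT}. For
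example, if $N$ is closed, simply connected and of positive dimension, then the
zero Poisson structure on $N\times\T^k$ has no compact source-connected symplectic
groupoid, whatever the value of $k$ (Remark \ref{rk:poisson}). Jacobi manifolds
behave in the opposite way, and this is the source of our realizations.

\medskip
\noindent\textbf{Theorem \ref{theorem-1}.} \emph{If $N$ is a closed stably
parallelizable $n$-manifold, then the zero Jacobi structure on any line bundle over
$N\times\T^{n+1}$ is induced by a compact contact groupoid with connected fibers.}
\medskip

For simply connected $N$ the hypothesis is also necessary (Remark \ref{rk:sharp}).\\

\noindent\textbf{The method:} Put $d=n+1$. When the line bundle is trivial, the
groupoid is the product of $N$ with a solvmanifold which depends only on $n$, and
its contact form is
\begin{equation}\label{eq:alpha}
\alpha=\sum_{i=1}^{d}e^{r_i}\big(e^{t}\cos\vartheta_i\,dy_i
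+e^{-t}\sin\vartheta_i\,dz_i\big),\qquad r_1+\dots+r_d=0 .
\end{equation}
Here $r,t,y,z$ are coordinates on the solvmanifold and
$\vartheta_1,\dots,\vartheta_d$ are functions on $N$. The form is contact as soon
as $\vartheta:N\to\R^d$ is an immersion transverse to the vector field
$\sum_i\sin(2\vartheta_i)\,\partial/\partial\vartheta_i$. The key point is that this
single vector field has closed immersed transversals of every stably parallelizable
diffeomorphism type.

Several ingredients have a history. For $d=1$, \eqref{eq:alpha} is the contact form
on hyperbolic torus bundles used by Geiges \cite{Geiges} and Mitsumatsu
\cite{Mitsumatsu}. Units of number fields were used to obtain compact quotients by
Oeljeklaus and Toma \cite{OT} and, in contact geometry, by Massot, Niederkr\"uger
and Wendl \cite{MNW}. Affine and projective structures with diagonal holonomy and
complicated developing maps appear in the work of Sullivan and Thurston \cite{ST}
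and of Benoist \cite{Benoist}; they are close relatives of the hyperbolic
$\R^n$-actions of Zung and Minh \cite{ZM}. Note that the existence of \emph{some}
contact structure on these manifolds follows from the h-principle of Borman,
Eliashberg and Murphy \cite{BEM}, which however gives no control on the brackets of
prescribed functions.\\

\noindent\textbf{What remains open:} We do not settle the symplectic problem. On
that side we obtain closed locally conformal symplectic realizations for all $M$,
and we show that a compact symplectic realization of $S^n$ would have dimension at
least $4n-2$.\\

\noindent\textbf{The content of this paper:} Section \ref{sec:real} fixes the
terminology on contact realizations. Section \ref{sec:lattices} explains how a
lattice annihilated by the Spencer operator gives a contact groupoid. Section
\ref{sec:flow} contains the transversality result. Section \ref{sec:groupoids}
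turns transversals into compact contact groupoids (Theorem \ref{theorem-1}), and
Section \ref{sec:final} deduces the existence of realizations (Theorem
\ref{theorem-2}) and compares it with the symplectic case. All manifolds are
smooth, Hausdorff, second countable and without boundary.

\section{Jacobi manifolds and their contact realizations}\label{sec:real}

Here we collect the definitions that we need, following \cite{CS,SS}.

A {\bf Jacobi structure} on $M$ is a line bundle $L\to M$ with a local Lie bracket
on $\Gamma(L)$. We write $(M,L,0)$ for the zero bracket. Let $(X,\cH)$ be a contact
manifold and let $\theta:TX\to L_X:=TX/\cH$ be the projection. For each
$v\in\Gamma(L_X)$ there is exactly one vector field $R_v$ which preserves $\cH$ and
satisfies $\theta(R_v)=v$, and
\[ \{v,w\}:=\theta([R_v,R_w]) \]
is a Jacobi structure on $X$ \cite[Section 2]{CS}.

\begin{definition}
A {\bf contact realization} of a Jacobi manifold $(M,L,\{\cdot,\cdot\})$ is a
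surjective submersion $\mu:(X,\cH)\to M$ from a contact manifold, together with an
isomorphism $\mu^*L\cong L_X$, such that
\begin{enumerate}
\item $\mu^*:\Gamma(L)\to\Gamma(L_X)$ is a Lie algebra map;
\item $\cH+\ker d\mu=TX$.
\end{enumerate}
It is {\bf proper} if $\mu$ is a proper map, and {\bf closed} if $X$ is compact.
\end{definition}

\begin{example}\label{ex:sphere}\rm
The contact form $\sum_{a=0}^n u_a\,dy_a$ on $S^n\times\T^{n+1}$, where
$u\in S^n\subset\R^{n+1}$, makes the first projection into a closed contact
realization of the zero bracket on the trivial line bundle over $S^n$.
\end{example}

\begin{lemma}\label{lem:compose}
Let $p:B\to M$ be a surjective submersion and let $\mu:X\to B$ be a contact
realization of $(B,p^*L,0)$. Then $p\circ\mu$ is a contact realization of $(M,L,0)$.
\end{lemma}

\begin{proof}
Sections pulled back from $M$ are in particular pulled back from $B$, so they
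commute. Moreover $\ker d\mu\subset\ker d(p\circ\mu)$.
\end{proof}

\section{Lattices and the Spencer operator}\label{sec:lattices}

In this section we describe the contact groupoids that we are going to use. The
material is known \cite{SS}; we include the short proof.

Let $L$ be a line bundle over a $b$-dimensional manifold $B$. The first jet bundle
$\pi:J^1L\to B$ has rank $b+1$ and carries the Cartan contact form
$\theta_{\mathrm{can}}\in\Omega^1(J^1L,\pi^*L)$. The classical Spencer operator is
\[ D:\Gamma(J^1L)\to\Omega^1(B,L),\qquad D\xi=\xi^*\theta_{\mathrm{can}}. \]
In a local trivialization of $L$ we have $J^1L=\R\times T^*B$ and
$D(f,\eta)=df-\eta$. Thus $D\xi=0$ if and only if $\xi=j^1u$ for a section $u$ of $L$.

\begin{definition}
An {\bf integral projective structure} on $(B,L)$ is a subset $\cZ\subset J^1L$
which, near each point of $B$, is the $\Z$-span of a local frame
$\xi_0,\dots,\xi_b$ of $J^1L$ with $D\xi_0=\dots=D\xi_b=0$.
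\end{definition}

If $\xi_a=j^1u_a$, the maps $[u_0:\dots:u_b]$ are local diffeomorphisms to
$\R P^b$, and two of them differ locally by an element of $\mathrm{GL}_{b+1}(\Z)$.
This explains the name.

Recall that a {\bf contact groupoid} over $B$ is a Lie groupoid $\Sigma$ with a
contact structure $\cH\subset T\Sigma$ which is a subgroupoid of $T\Sigma$ with
base $TB$. Its base carries a unique Jacobi structure for which the target map is a
Jacobi map \cite[Theorem 1]{CS}; we call it the induced one.

\begin{proposition}\label{prop:groupoid}
Let $\cZ$ be an integral projective structure on $(B,L)$. Then
$\theta_{\mathrm{can}}$ descends to the bundle of tori $\Sigma:=J^1L/\cZ$ and makes
it into a contact groupoid which induces $(B,L,0)$. The projection
$\pi:\Sigma\to B$ is a proper contact realization of $(B,L,0)$.
\end{proposition}

\begin{proof}
The groupoid structure is fiberwise addition, with source and target both equal to
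$\pi$. Let $j^1u_0,\dots,j^1u_b$ be a local frame spanning $\cZ$, and let
$y_0,\dots,y_b$ be the corresponding linear coordinates on the fibers of $J^1L$.
The identity $D(\sum f_a\,j^1u_a)=\sum df_a\otimes u_a$ says that
\begin{equation}\label{eq:cartan}
\theta_{\mathrm{can}}=\sum_{a=0}^b dy_a\otimes u_a .
\end{equation}
This form is invariant under integer translations of $y$, so it descends to a
contact form on $\Sigma$. It is additive in $y$. Its restriction to each fiber is
nowhere zero, since the $u_a$ have no common zero. Hence its kernel $\cH$ is
transverse to the fibers and is a subgroupoid of $T\Sigma$ with base $TB$.

Let $u\in\Gamma(L)$. Fiberwise translation by a section $\xi$ of $J^1L$ pulls
$\theta_{\mathrm{can}}$ back to $\theta_{\mathrm{can}}+\pi^*D\xi$. Therefore the
translations by $s\,j^1u$, $s\in\R$, preserve $\theta_{\mathrm{can}}$. The value of
$\theta_{\mathrm{can}}$ on their generator is $\pi^*u$, so this generator is
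$R_{\pi^*u}$. Translations commute, hence $\{\pi^*u,\pi^*v\}=0$ for all
$u,v\in\Gamma(L)$.
\end{proof}

\section{Transversals of a periodic vector field}\label{sec:flow}

This section contains the geometric heart of the paper. It concerns the
$\Z^d$-periodic vector field
\[ V=-\sum_{i=1}^d\sin(2\pi x_i)\frac{\partial}{\partial x_i} \]
on $\R^d$, whose sinks are the points of $\Z^d$.

\begin{proposition}\label{prop:transversal}
Let $N$ be a closed stably parallelizable manifold of dimension $n\geq1$, and let
$d=n+1$. Then there is an immersion $f:N\to\R^d$ such that
\[ df(T_qN)\oplus\R\,V_{f(q)}=\R^d\qquad\text{for all }q\in N. \]
\end{proposition}

The idea is to enlarge an arbitrary immersion until it looks flat at the scale of
the lattice, and then to replace it by a level set of a function which interpolates
between $0$, at the sinks on one side, and $1$, at the sinks on the other side. The
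interpolation uses a particular bump function. Let $\beta:\R\to[0,1]$ be the even
function with $\beta(0)=1$, $\beta(s)=0$ for $s\geq1$, and
\[ \beta(s)=\Big(1+\exp\Big(\frac1{1-s}-\frac1s\Big)\Big)^{-1}
\qquad\text{for }0<s<1. \]
It is smooth, it is positive on $(-1,1)$, and
\begin{equation}\label{eq:beta}
\beta'(s)\leq0,\qquad \beta(s)+\beta(s-1)=1\qquad\text{for }0\leq s\leq1 .
\end{equation}
Put $h(x):=\beta(x_1)\cdots\beta(x_d)$.

\begin{lemma}\label{lem:bump}
There is $c\in(0,1)$ such that $V(h)<0$ at all points where $0<h\leq c$.
\end{lemma}

\begin{proof}
The set $\{h>0\}$ is the cube $(-1,1)^d$, and on it
\[ V(h)=h\cdot\sum_{i=1}^d\lambda(x_i),\qquad
\lambda(s):=-\sin(2\pi s)\frac{\beta'(s)}{\beta(s)}. \]
The function $\lambda$ is even and continuous on $(-1,1)$. For $0<s<1$,
\[ \lambda(s)=\sin(2\pi s)\,(1-\beta(s))\Big(\frac1{s^2}+\frac1{(1-s)^2}\Big), \]
which tends to $-\infty$ as $s\to1$. So $\lambda\leq C$ for some $C>0$, and there is
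$c\in(0,1)$ such that $\lambda(s)<-dC$ whenever $0<\beta(s)\leq c^{1/d}$. If
$0<h(x)\leq c$, then $\beta(x_i)\leq c^{1/d}$ for at least one $i$, and therefore
$\sum_i\lambda(x_i)<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transversal}]
A stably trivial vector bundle whose rank exceeds the dimension of the base is
trivial \cite[Lemma 3.5]{KM}, so $TN\oplus\R$ is trivial. By Hirsch's theorem
\cite{Hirsch59}, $N$ then immerses in $\R^d$. The normal line bundle is trivial
because $N$ is orientable, so the immersion extends to a local diffeomorphism
\[ \iota=(\iota_1,\dots,\iota_d):W:=N\times(-3,3)\to\R^d . \]
Let $g:W\to(-3,3)$ be the projection, $W_a:=N\times[-a,a]$, and
$g_i:=\partial g/\partial\iota_i$.

\emph{Step 1: the choice of scale.} Choose $\varepsilon>0$ with
$\max_i|g_i|>\varepsilon$ on $W_1$. Let $\psi:\R\to\R$ be a smooth odd function
which is zero on $[0,\varepsilon]$ and positive on $(\varepsilon,\infty)$. On $W_1$
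define the vector field
\[ Y:=\Big(\sum_j\psi(g_j)g_j\Big)^{-1}\sum_i\psi(g_i)\frac{\partial}{\partial\iota_i}. \]
The first factor is positive, and $Y(g)=1$.

By compactness there is $\delta>0$ such that each $w\in W_2$ has a neighborhood
$Q(w)$ which $\iota$ maps diffeomorphically onto $\iota(w)+(-\delta,\delta)^d$, on
which $g$ varies by less than $1/2$ and each $g_i$ varies by less than
$\varepsilon$. Fix $k>3/\delta$ and put $x:=k\iota$. In the coordinates $x$, each
$Q(w)$ is a cube of radius greater than $3$ centered at $w$. We also write $V$ for
the pull-back of $V$ to $W$ by $x$.

\emph{Step 2: the interpolating function.} Let $P$ be the finite set of points
$p\in W_2$ with $x(p)\in\Z^d$. For $p\in P$, let $h_p$ be the smooth function on $W$
which equals $h(x-x(p))$ on $Q(p)$ and zero elsewhere. Put $\chi(p)=1$ if $g(p)>0$
and $\chi(p)=0$ otherwise, and define
\[ G:=\sum_{p\in P}\chi(p)\,h_p . \]
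Let $w\in W_1$, and let $E\subset Q(w)$ be a closed unit cube of the lattice, in the
coordinates $x$, which contains $w$. Its vertices belong to $P$. We have
$h_p(w')\neq0$ exactly when $w'$ is joined to $p$ by a lift of a straight segment of
length less than $1$ in the maximum norm. Lifts under the local diffeomorphism $x$
are determined by their initial point, so for $w'\in E$ such a lift stays in $Q(w)$
and ends at a vertex of $E$. Consequently
\begin{equation}\label{eq:local}
G=\sum_{p\text{ vertex of }E}\chi(p)\prod_{j=1}^d\beta(x_j-x_j(p))
\qquad\text{on }E.
\end{equation}
We claim that, on $W_1$:
\begin{enumerate}
\item[(a)] $G=0$ where $g=-1$, and $G=1$ where $g=1$;
\item[(b)] $Y(G)\geq0$;
\item[(c)] $V(G)<0$ where $G=c$.
\end{enumerate}

If $g(w)=\pm1$, then $g$ has constant sign on $E$. So (a) follows from
\eqref{eq:local} and \eqref{eq:beta}.

For (b), group the vertices of $E$ in pairs $(p,p')$ with $x(p')=x(p)+e_i$. By
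\eqref{eq:local} and \eqref{eq:beta}, on $E$ we have
\[ \frac{\partial G}{\partial x_i}=\sum_{(p,p')}\big(\chi(p')-\chi(p)\big)\,
\big|\beta'(x_i-x_i(p))\big|\prod_{j\neq i}\beta(x_j-x_j(p)). \]
If $\psi(g_i(w))>0$, then $g_i(w)>\varepsilon$, so $g_i>0$ on $E$. Hence
$\chi(p')\geq\chi(p)$ for all pairs, and $\partial G/\partial x_i\geq0$ at $w$. In
the same way, $\psi(g_i(w))<0$ implies $\partial G/\partial x_i\leq0$ at $w$. Thus
every term of $Y(G)(w)$ is non-negative.

For (c), consider a point where $G=c$. There, each of the functions $h_p$ with
$\chi(p)=1$ is at most $c$, and at least one of them is positive. Those that are
positive satisfy $V(h_p)<0$, by Lemma \ref{lem:bump} and the periodicity of $V$.
Those that vanish have a minimum at the point, so $V(h_p)=0$ for them. This proves
the claim.

\emph{Step 3: the hypersurface.} For $\eta>0$ put
\[ G_\eta:=G+\eta g,\qquad N_\eta:=\{w\in W_1:\ G_\eta(w)=c\}. \]
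Since $Y(g)=1$ and $N$ is closed, the flow of $Y$ identifies $W_1$ with
$N\times[-1,1]$, the flow lines being the second factor. By (b),
$Y(G_\eta)\geq\eta>0$. By (a), $G_\eta$ goes from $-\eta$ to $1+\eta$ along each
flow line. So every flow line meets $N_\eta$ exactly once, and transversally.
Therefore $N_\eta$ is a hypersurface diffeomorphic to $N$.

On $N_\eta$ we have $|G-c|\leq\eta$. By (c) and the compactness of $W_1$, for small
$\eta$ the function $V(G_\eta)=V(G)+\eta V(g)$ is negative on $N_\eta$. For such an
$\eta$, the restriction of $x$ to $N_\eta\cong N$ is the required immersion.
\end{proof}

\section{From transversals to compact contact groupoids}\label{sec:groupoids}

We now combine the two previous sections. Fix $n\geq1$ and $d=n+1$. We use the
following notation:
\begin{itemize}
\item $\R^{2d}=\R^d\otimes\R^2$, with coordinates $(y_i,z_i)_{1\leq i\leq d}$ and
the standard inner product $\langle\cdot,\cdot\rangle$;
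\item for $a=(r,t)\in\R^d\times\R$, the diagonal matrix
\[ A_a:=\mathrm{diag}(e^{r_1},\dots,e^{r_d})\otimes\mathrm{diag}(e^t,e^{-t}); \]
\item the $d$-dimensional vector space $\fa:=\{(r,t):\ r_1+\dots+r_d=0\}$.
\end{itemize}

\begin{lemma}\label{lem:units}
There are lattices $\Lambda\subset\fa$ and $\Delta\subset\R^{2d}$, both of full
rank, such that $A_a\Delta=\Delta$ for all $a\in\Lambda$.
\end{lemma}

\begin{proof}
Let $K$ be a totally real number field of degree $d$, for instance the subfield of
degree $d$ of $\mathbb{Q}(\cos(2\pi/\ell))$ for a prime $\ell\equiv1\bmod 2d$. Its
real embeddings $\sigma_1,\dots,\sigma_d$ map the ring of integers onto a lattice
$\Delta_1\subset\R^d$. By Dirichlet's unit theorem, the vectors
$r=(\log\sigma_i(v^2))_i$, with $v$ a unit, form a lattice $\Lambda_1$ of full rank
in the hyperplane $\sum r_i=0$. For such an $r$, the matrix $\mathrm{diag}(e^{r_i})$
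represents multiplication by $v^2$, so it maps $\Delta_1$ onto itself.

The matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)
\in\mathrm{SL}_2(\Z)$ has eigenvalues $e^{\pm\tau}$ with $\tau>0$. Diagonalizing it,
we get a lattice $\Delta_2\subset\R^2$ which $\mathrm{diag}(e^\tau,e^{-\tau})$ maps
onto itself. Take $\Lambda=\Lambda_1\times\tau\Z$ and
$\Delta=\Delta_1\otimes_\Z\Delta_2$.
\end{proof}

We fix such lattices, identify $\T^d$ with $\fa/\Lambda$, and define
\[ \mathcal{S}_n:=\big(\fa\times\R^{2d}/\Delta\big)/\Lambda, \]
where $a'\in\Lambda$ acts by $(a,\gamma)\mapsto(a+a',A_{a'}^{-1}\gamma)$. This is a
closed solvmanifold of dimension $3n+3$: a bundle over $\T^d$ with fiber $\T^{2d}$.

\begin{theoremz}\label{theorem-1}
Let $N$ be a closed stably parallelizable manifold of dimension $n\geq1$, and let
$L$ be any line bundle over $B=N\times\T^{n+1}$. Then:
\begin{enumerate}
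\item $(B,L)$ has an integral projective structure;
\item $(B,L,0)$ is induced by a compact contact groupoid $\Sigma$ with connected
fibers, and $\Sigma\to B$ is a contact realization;
\item if $L$ is trivial, then $\Sigma\cong N\times\mathcal{S}_n$ over $N$, and its
contact form is \eqref{eq:alpha}.
\end{enumerate}
\end{theoremz}

\begin{proof}
Let $f$ be as in Proposition \ref{prop:transversal} and put $\vartheta_i:=\pi f_i$.
Then $\vartheta:N\to\R^d$ is an immersion, and the vector
$(\sin2\vartheta_1,\dots,\sin2\vartheta_d)$ never lies in the image of $d\vartheta$.
Define
\[ \widehat\Phi:N\times\R^d\times\R\to\R^{2d},\qquad
\widehat\Phi(q,r,t)=\big(e^{r_i+t}\cos\vartheta_i(q),\
e^{r_i-t}\sin\vartheta_i(q)\big)_{1\leq i\leq d}. \]

We first show that $\widehat\Phi$ is a local diffeomorphism. Its domain has
dimension $n+d+1=2d$. Let $(\dot q,\dot r,\dot t)$ be in the kernel of its
differential, and write $\dot\vartheta=d\vartheta(\dot q)$. Then, for all $i$,
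\begin{equation}\label{eq:kernel}
(\dot r_i+\dot t)\cos\vartheta_i-\dot\vartheta_i\sin\vartheta_i=0,\qquad
(\dot r_i-\dot t)\sin\vartheta_i+\dot\vartheta_i\cos\vartheta_i=0 .
\end{equation}
Eliminating $\dot r_i$ gives $\dot\vartheta_i=\dot t\sin2\vartheta_i$. By the two
properties of $\vartheta$, this forces $\dot t=0$ and $\dot q=0$. Then
\eqref{eq:kernel} gives $\dot r=0$.

Let $\Phi$ be the restriction of $\widehat\Phi$ to $\widetilde B:=N\times\fa$, which
covers $B$ with group $\Lambda$. The derivative of $\widehat\Phi$ along
$\sum_i\partial/\partial r_i$ is $\widehat\Phi$ itself. Hence, at each point
$m\in\widetilde B$,
\begin{equation}\label{eq:span}
\R\,\Phi(m)\oplus d\Phi(T_m\widetilde B)=\R^{2d}.
\end{equation}
For $\gamma\in\R^{2d}$ consider the function $u_\gamma:=\langle\gamma,\Phi\rangle$
on $\widetilde B$. By \eqref{eq:span}, the map $\gamma\mapsto j^1_mu_\gamma$ is an
isomorphism from $\R^{2d}$ onto the space of $1$-jets of functions at $m$. Moreover
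$\Phi(q,a+a')=A_{a'}\Phi(q,a)$ and $A_{a'}$ is symmetric, so
\begin{equation}\label{eq:equiv}
u_\gamma(q,a+a')=u_{A_{a'}\gamma}(q,a).
\end{equation}

Choose a metric on $L$. Over a small connected open set $U\subset B$ choose a unit
section $e$ of $L$ and a section $\sigma:U\to\widetilde B$ of the covering, and put
\[ \cZ|_U:=\big\{\,j^1_m\big((u_\gamma\circ\sigma)\,e\big):\
m\in U,\ \gamma\in\Delta\,\big\}. \]
A different choice replaces $e$ by $\pm e$ and translates $\sigma$ by an element of
$\Lambda$. By \eqref{eq:equiv} and Lemma \ref{lem:units}, this does not change
$\cZ|_U$. A basis of $\Delta$ gives a frame of $J^1L|_U$ which spans $\cZ|_U$ and is
annihilated by $D$. This proves item 1. Item 2 follows from Proposition
\ref{prop:groupoid}, with $\Sigma=J^1L/\cZ$, which is compact because $B$ is.

If $L$ is trivial, the map $(m,\gamma)\mapsto j^1_mu_\gamma$ identifies $\Sigma$ with
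$(\widetilde B\times\R^{2d}/\Delta)/\Lambda$. By \eqref{eq:equiv}, $\Lambda$ acts
trivially on $N$, and on $\fa\times\R^{2d}/\Delta$ as in the definition of
$\mathcal{S}_n$. So $\Sigma=N\times\mathcal{S}_n$. By \eqref{eq:cartan} the contact
form is $\langle\Phi,d\gamma\rangle$, which is \eqref{eq:alpha}.
\end{proof}

\begin{example}\rm
The theorem applies to all closed orientable surfaces and $3$-manifolds, and to all
homotopy spheres \cite{KM}. Also, every finitely presented group $\Pi$ is the
fundamental group of a closed hypersurface in $\R^5$, namely the boundary of a
regular neighborhood of a presentation complex. So there is a compact contact
groupoid which induces the zero bracket on a closed $9$-manifold with fundamental
group $\Pi\times\Z^5$.
\end{example}

\begin{remark}\label{rk:sharp}\rm
For simply connected $N$ the hypothesis cannot be weakened. Suppose that the zero
bracket on a line bundle $L$ over $N\times\T^k$ is induced by a compact contact
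groupoid with connected fibers. Its Lie algebroid is $J^1L$ with zero anchor and zero
bracket \cite[Theorem 1]{CS}, so the groupoid is a bundle of tori. The kernel of the
exponential map is a bundle of lattices, which makes $J^1L$ into a flat bundle. Then
$J^1L$ and $L$ are trivial over $N\times\{0\}$, and hence so is
$T^*N\oplus\R^{k+1}$.
\end{remark}

\begin{remark}\label{rk:poisson}\rm
The Poisson analogue of Theorem \ref{theorem-1} fails for every closed simply
connected $N$ of positive dimension. A compact source-connected symplectic groupoid
of the zero Poisson structure on $N\times\T^k$ would give an integral affine
structure \cite{Duistermaat,PMCT}. A closed affine manifold with nilpotent holonomy
and a parallel volume form is complete \cite{FGH}. So the universal cover
$N\times\R^k$ would be contractible, which is absurd.
\end{remark}

\section{From contact groupoids to contact realizations}\label{sec:final}

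We can now remove all assumptions on the manifold. The statement also covers open
manifolds.

\begin{theoremz}\label{theorem-2}
Let $M$ be a connected manifold of dimension $n\geq1$ and let $L$ be any line bundle
over $M$. Then $(M,L,0)$ has a proper contact realization $\mu:X\to M$ with connected
fibers and $\dim X\leq8n+3$. In particular, if $M$ is closed, then so is $X$.

If $M$ is closed and stably parallelizable and $L$ is trivial, one can take
$X=M\times\mathcal{S}_n$, of dimension $4n+3$, with $\mu$ the first projection.
\end{theoremz}

\begin{proof}
Embed $M$ in $\R^{2n+1}$, with normal bundle $\nu$, and let $p:N\to M$ be the unit
sphere bundle of $\nu$. Its fibers are $n$-spheres, so $p$ is a proper submersion
with connected fibers and $\dim N=2n$. The bundle $TN\oplus\R\cong p^*(TM\oplus\nu)$
is trivial.

Suppose that $M$ is closed. Apply Theorem \ref{theorem-1} to $N$ and to the pull-back
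of $L$ to $B=N\times\T^{2n+1}$. By Lemma \ref{lem:compose}, the composition
\[ \Sigma\to B\to N\to M \]
is a contact realization of $(M,L,0)$. Each of the three maps is a fiber bundle with
compact connected fibers, and $\dim\Sigma=2\dim B+1=8n+3$. If $M$ itself is stably
parallelizable we may take $N=M$, and item 3 of Theorem \ref{theorem-1} gives the
last assertion.

Suppose that $M$ is not compact. Then $N$ is connected and open, so it has the
homotopy type of a complex of dimension less than $2n$, and its stably trivial tangent
bundle is trivial. An open parallelizable manifold admits a local diffeomorphism to
the Euclidean space of the same dimension \cite{Hirsch61}; call its components
$u_1,\dots,u_{2n}$, and put $u_0=1$. If $e$ is a local unit section of $p^*L$, the
$\Z$-span of the jets $j^1(u_ae)$ does not depend on the sign of $e$, and it is an
integral projective structure on $(N,p^*L)$. We conclude by Proposition
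\ref{prop:groupoid} and Lemma \ref{lem:compose}.
\end{proof}

Besides contact manifolds, the other transitive Jacobi manifolds are the locally
conformal symplectic ones. They can serve as realizations too.

\begin{corollary}
For every closed manifold $M$ with the zero Poisson structure, there are a closed
locally conformal symplectic manifold and a surjective submersion from it onto $M$
which is a Jacobi map.
\end{corollary}

\begin{proof}
We may assume that $M$ is connected and of positive dimension. Let $\mu:X\to M$ be
given by Theorem \ref{theorem-2} for the trivial line bundle, with contact form
$\alpha$. On $X\times\R/\Z$ take $\Omega=d\alpha+ds\wedge\alpha$. Locally,
$e^s\Omega=d(e^s\alpha)$ is the symplectization of $\alpha$. Multiplication by $e^s$
takes the Jacobi bracket of $\Omega$ to the Poisson bracket of the symplectization,
and it does the same for the bracket of $\alpha$ on functions of $X$. Hence the
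functions pulled back from $M$ commute.
\end{proof}

Let us finally return to the symplectic problem. If the Reeb flow of $\alpha$ were a
free circle action, its orbit space would be a compact symplectic realization of $M$.
For spheres, the following observation shows that this cannot happen in low
dimensions, in contrast with Example \ref{ex:sphere}.

\begin{proposition}
A compact symplectic realization of the zero Poisson structure on $S^n$ has dimension
at least $4n-2$.
\end{proposition}

\begin{proof}
Let $\mu:(X,\omega)\to S^n$ be such a realization, with $\dim X=2n+2m$. It is a fiber
bundle whose fibers are coisotropic of codimension $n$. The restriction of $\omega$
to a fiber therefore has rank $2m$, and $\omega^{m+1}$ vanishes on the fibers. Cover
$S^n$ by two open discs. The preimage of each disc deformation retracts onto a fiber,
so the class $[\omega]^{m+1}$ vanishes on both preimages. Hence $[\omega]^{2m+2}=0$
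in $H^*(X;\R)$. Since $[\omega]^{n+m}\neq0$, we get $2m+2>n+m$, that is, $m\geq n-1$.
\end{proof}

\end{document}
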